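\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\centerline{\bf\large SCHAUDER ESTIMATES FOR CONE METRICS}
\smallskip
\centerline{\bf\large AND MUCKENHOUPT WEIGHTS}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\small {\sc Abstract}.\quad Guo and Song proved a pointwise Schauder estimate for the flat K\"ahler metric on $\C^n$ with a cone singularity along $\{z_n=0\}$. We replace the cone factor $|z_n|^{2\beta-2}$ by an arbitrary weight $w(z_n)$, and show that the scale invariant Schauder estimate holds if and only if $w$ is in the Muckenhoupt class $A_1$. The estimate applies to Hermitian metrics uniformly equivalent to the model. The metric and the right hand side need to be Dini continuous only in $z_1,\dots,z_{n-1}$, and may be merely measurable in $z_n$. We also treat products of $A_1$ weights, which include normal crossings, and we obtain the same moduli of continuity for the complex Monge--Amp\`ere equation.}

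\bigskip

\section{Introduction}

K\"ahler metrics with cone singularities come from complex Monge--Amp\`ere equations with singular volume forms, whose study goes back to Yau \cite{Y}. Their linear theory begins with the Schauder estimate of Donaldson \cite{D}, an ingredient in the construction of K\"ahler--Einstein metrics on Fano manifolds \cite{CDS}. The local model is the metric
\[
g_w=\sqrt{-1}\Big(\sum_{j=1}^{n-1}dz_j\wedge d\bar z_j+w(z_n)\,dz_n\wedge d\bar z_n\Big)\quad\text{on }\C^n,\quad n\ge2,
\]
with $w=\beta^2|z_n|^{2\beta-2}$. For this choice of $w$ we denote it by $g_\beta$.

Guo and Song \cite{GS1} found a pointwise form of Donaldson's estimate, using the perturbation method of Wang \cite{W}. Write points as $(s,z)\in\R^{2n-2}\times\C$, with $z=z_n$. Put $D_i=\partial/\partial s_i$ and $D'=(D_1,\dots,D_{2n-2})$. In the coordinates $\varrho=|z|^\beta$, $\theta=\arg z$, put $D_{2n-1}=\partial_\varrho$ and $D_{2n}=\varrho^{-1}\partial_\theta$. Suppose that $\beta\in(1/2,1)$, that $\Delta_{g_\beta}u=f$ in the unit ball, and that $f$ has modulus of continuity $\omega$. Theorem 1.1 of \cite{GS1} states that, for $p,q$ in the half ball at distance $d$,
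\begin{align}
|D'D'u(p)-D'D'u(q)|&\le C\Big(Md+\int_0^d\frac{\omega(r)}r\,dr+d\int_d^1\frac{\omega(r)}{r^2}\,dr\Big),\label{tan}\\
\sum_{i=2n-1}^{2n}|D_iD'u(p)-D_iD'u(q)|&\le C\Big(Md^\kappa+\int_0^d\frac{\omega(r)}r\,dr+d^\kappa\int_d^1\frac{\omega(r)}{r^{1+\kappa}}\,dr\Big),\label{cone}
\end{align}
where $\kappa=\frac1\beta-1$ and $M=\sup|u|$. By the equation, the transversal Laplacian of $u$ also obeys \eqref{tan}.

The conical Schauder estimate has since been extended to normal crossings by Guo--Song \cite{GS2} and de Borbon--Edwards \cite{dBE}. Gui--Yin \cite{GY} treat higher orders and large angles, and Biquard--Guenancia \cite{BG} give a version that is uniform as $\beta\to0$. A microlocal approach is in \cite{JMR}. In these works the transversal geometry is modelled on an exact cone, and the data have some regularity in every direction.

For uniformly elliptic equations there are also partial Schauder estimates, in which the data are regular in only some variables \cite{TW,Do,DK}. Dong \cite{Do} allows the coefficients to be measurable in one real variable. With two rough real variables, Dong and Kim \cite{DK} obtain a small H\"older exponent that depends on the ellipticity.

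In this paper we determine all weights $w$ for which $g_w$ satisfies the scale invariant Schauder estimate. We also show that no transversal regularity of the data or of the metric is needed.

\begin{definition}
A \emph{weight} is an almost everywhere positive function $w\in L^1_{loc}(\C)$. We put $d\mu=w\,dA$, where $dA$ is Lebesgue measure. The weight is in $A_1$, with constant $K$, if
\begin{equation}\label{A1}
\frac{\mu(D)}{|D|}\le K\operatorname*{ess\,inf}_Dw\qquad\text{for every disc }D\subset\C.
\end{equation}
A \emph{box of radius $r$} is a product $Q=B\times D$ of a ball $B\subset\R^{2n-2}$ of radius $r$ and a disc $D$ with $\mu(D)=r^2$. Its concentric Euclidean dilate is denoted by $tQ$. Following David and Semmes \cite{DS}, we measure distances by
\[
\delta(z,\zeta)=\mu\big(D(z,|z-\zeta|)\big)^{1/2},\qquad d(p,q)=|s_p-s_q|+\delta(z_p,z_q).
\]
\end{definition}

The weight $|z|^{2\beta-2}$ is in $A_1$ exactly when $0<\beta\le1$, and then $d$ is comparable to the distance of $g_\beta$. The smoothings $(|z|^2+\epsilon)^{\beta-1}$ are in $A_1$ with $K=K(\beta)$. So are the weights $\prod|z-a_j|^{2\beta_j-2}$ with $\beta_j\le1$ and $\sum(1-\beta_j)\le1-\beta$, however the points $a_j$ collide. Other examples are $|z|^{2\beta-2}\log^a(2+1/|z|)$, for $\beta<1$ and $a\in\R$, and $|\re z|^{-1/2}$, whose curvature is unbounded below.

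\begin{definition}
We put $D''=w^{-1/2}\nabla_z$, $\nabla=(D',D'')$, $\Delta''=w^{-1}\Delta_z$ and $dV=ds\,d\mu$. Let $g$ be a Borel Hermitian metric uniformly equivalent to $g_w$. A \emph{solution} of $\Delta_gu=f$ is a bounded function $u$ such that $\nabla u$, $\nabla D'u$ and $\Delta''u$ lie in $L^2_{loc}(dV)$ and $g^{j\bar k}u_{j\bar k}=f$ almost everywhere. A \emph{Dini modulus} is a nondecreasing function $\omega:[0,1]\to[0,\infty)$ with $\int_0^1\omega(r)\,dr/r<\infty$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm1}
Let $w\in A_1$ with constant $K$, and let $Q$ be a box of radius $1$. Suppose that on $Q$ we have $\Lambda^{-1}g_w\le g\le\Lambda g_w$, that $f$ is bounded, and that
\[
|g(s,z)-g(s',z)|_{g_w}\le\omega_g(|s-s'|),\qquad|f(s,z)-f(s',z)|\le\omega_f(|s-s'|)
\]
for $|s-s'|\le1$, where $\omega_g,\omega_f$ are Dini moduli. Let $u$ be a solution of $\Delta_gu=f$ in $Q$, and put
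\[
M=\sup|u|+\sup|f|+\int_0^1\frac{\omega_f(r)}r\,dr,\qquad\omega=\omega_f+M\omega_g.
\]
Then there is $C=C(n,K,\Lambda,\omega_g)$ such that the following hold in $\frac12Q$, outside a null set. First,
\begin{equation}\label{sup}
|\nabla D'u|+|\Delta''u|\le CM.
\end{equation}
Second, for all $p,q$ with $d=d(p,q)\le1$, the estimate \eqref{tan} holds, and
\begin{equation}\label{mix}
\frac{|\partial_zD'u(p)-\partial_zD'u(q)|}{\sqrt{w(p)}+\sqrt{w(q)}}\le C\Big(Md\log\frac ed+\int_0^d\frac{\omega(r)}r\,dr+d\int_d^1\frac{\omega(r)}{r^2}\log\frac{er}d\,dr\Big).
\end{equation}
\end{theorem}

The hypotheses only compare points with the same $z$, whereas the conclusions compare arbitrary points. If $\omega(r)=r^\alpha$, the right sides of \eqref{tan} and \eqref{mix} are $O(d^\alpha)$ for every $\alpha\in(0,1)$, whatever $K$ and $\Lambda$ are. The logarithms in \eqref{mix} cannot be removed (Proposition \ref{sharp}). The hypothesis on $f$ can be weakened to a bound on its tangential mean oscillation, see \eqref{mean}.

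The condition on the weight is necessary. Let $[\,\cdot\,]_{\alpha,Q}$ denote the essential supremum over $z$ of the $C^\alpha$ seminorm in $s$ on $Q$.

\begin{theorem}\label{thm2}
Let $w$ be any weight.
\begin{enumerate}
\item We have $w\in A_1$ if and only if there is $C$ such that every solution of $\Delta_{g_w}u=0$, in every box $Q$ of any radius $r$, satisfies $|D''D'u|\le Cr^{-2}\sup_Q|u|$ almost everywhere in $\frac12Q$.
\item Suppose that $\mu$ is doubling. Fix $\alpha\in(0,1)$ and one box $Q=B\times D_0$ of radius $1$. If all solutions of $\Delta_{g_w}u=f$ in $Q$ satisfy
\[
[D''D'u]_{\alpha,\frac12Q}\le C\big(\sup|u|+\sup|f|+[f]_{\alpha,Q}\big),
\]
then \eqref{A1} holds, with some $K$, for all discs in $\frac12D_0$.
\end{enumerate}
\end{theorem}

For cones, the exponent $\frac1\beta-1$ appears only when one passes from $\partial_z$ to the polar frame.

\begin{corr}\label{cor}
In Theorem \ref{thm1}, let $g_w=g_\beta$ with $\beta\in(1/2,1)$. Then \eqref{cone} also holds, with $C=C(n,\beta,\Lambda,\omega_g)$.
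\end{corr}

Thus both estimates of Guo and Song remain true when $f$ and the metric are merely measurable in $z$. Their theorem is the case in which $g=g_\beta$ and $f$ is Dini continuous in all variables (Remark \ref{recover}).

We next turn to normal crossings, and more generally to products of $A_1$ weights. Here Dini continuity in one variable controls a whole row of the complex Hessian. Let $\DD$ be the unit disc.

\begin{theorem}\label{thm3}
Let $w_1,\dots,w_n\in A_1$ with constant $K$, normalized by $\mu_j(\DD)=1$. Put $g=\sqrt{-1}\sum w_j(z_j)\,dz_j\wedge d\bar z_j$ and $d(p,q)=\sum\delta_j(p_j,q_j)$. Let $u$ be a bounded weak solution, of locally finite energy, of $\Delta_gu=f$ in $\DD^n$. Suppose that $f$ is bounded and that, for a Dini modulus $\omega$, we have $|f(p)-f(q)|\le\omega(d(p,q))$ whenever $d(p,q)\le1$ and $p,q$ differ only in the first coordinate. Put $M=\sup|u|+\sup|f|+\int_0^1\omega(r)\,dr/r$.

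Then the following hold in $\frac12\DD^n$, outside a null set, with $C=C(n,K)$. We have $|u_{1\bar k}|\le CM\sqrt{w_1w_k}$ for all $k$. For $d=d(p,q)\le1$, the function $u_{1\bar1}/w_1$ satisfies \eqref{tan} in place of $D'D'u$, and for $k\ge2$ the quotient
\[
\frac{|u_{1\bar k}(p)-u_{1\bar k}(q)|}{\sqrt{w_1w_k}(p)+\sqrt{w_1w_k}(q)}
\]
is bounded by the right side of \eqref{mix}.
\end{theorem}

Finally, the estimates hold without loss for the nonlinear equation.

\begin{theorem}\label{thm4}
Let $w\in A_1$ with constant $K$, and let $u$ be a bounded plurisubharmonic function in a box $Q$ of radius $1$. Suppose that $\Lambda^{-1}g_w\le\ddbar u\le\Lambda g_w$ as currents, and that
\[
(\ddbar u)^n=e^fg_w^n\quad\text{a.e.},\qquad|f(s,z)-f(s',z)|\le\omega(|s-s'|)\quad\text{for }|s-s'|\le1,
\]
where $\omega$ is a Dini modulus. Then the conclusions of Theorem \ref{thm1} hold with $M=1$ and $C=C(n,K,\Lambda,\omega,\sup|u|)$. If $g_w=g_\beta$ with $\beta\in(1/2,1)$, then \eqref{cone} holds too, with $C$ depending also on $\beta$.
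\end{theorem}

For $f$ regular in all variables, $C^{2,\alpha}$ estimates under such a two-sided bound are proved in \cite{YW} in the smooth case and in \cite{CW,GP,T} for cones. We know of no earlier version of Theorem \ref{thm4} even for $w=1$.

Our proofs use the dyadic decomposition of \cite{W,GS1}, and we freeze coefficients in the tangential variables only, as in \cite{Do,DK}. The use of the planar Poisson equation on transversal slices also comes from \cite{GS1}. The Cheng--Yau estimate, on which \cite{GS1} relies, is not available here. Two observations replace it. A frozen Hermitian operator has divergence form after division by one coefficient. Moreover, \eqref{A1} says that the Cauchy kernel, measured in $g_w$, is dominated by the intrinsic Riesz kernel $1/\delta$. We do not treat parabolic equations, and our constants degenerate as $\beta\to0$.

\section{Elliptic Schauder estimates}

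This section contains the proofs of Theorems \ref{thm1} and \ref{thm2} and of Corollary \ref{cor}. Until subsection \ref{necessity} we assume \eqref{A1}.

\subsection{Notations}

Let $Q_r(x)=B_r(s_x)\times D_r(z_x)$ be the box of radius $r$ centered at $x$. Its volume is $c_nr^{2n}$. All Lebesgue norms are taken with respect to $\mu$ or $V$. We put $\Delta'=\sum_{i\le2n-2}D_i^2$ and
\[
\|F\|_{x,r}=\Big(\fint_{Q_r(x)}|F|^2dV\Big)^{1/2},\qquad\osc(F;x,r)=\inf_{F_0=F_0(z)}\|F-F_0\|_{x,r}.
\]
The infimum is attained by the average of $F$ over $s$. In the spirit of \cite{DK2}, the only continuity of $f$ used for Theorem \ref{thm1} is
\begin{equation}\label{mean}
\osc(f;x,r)\le\omega_f(r)\qquad\text{whenever }Q_r(x)\subset Q.
\end{equation}

Let $\ell(t)=t\log(e/t)$ for $t\le1$, and $\ell(t)=1$ for $t\ge1$. The right sides of \eqref{tan}, \eqref{cone} and \eqref{mix} are constant multiples of
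\begin{equation}\label{profile}
M\psi(d)+\int_0^1\psi(d/r)\frac{\omega(r)}r\,dr,\qquad\text{with}\quad\psi(t)=\min\{1,t\},\quad\min\{1,t\}^\kappa,\quad\ell(t),
\end{equation}
respectively. In each case $\psi$ is nondecreasing, $\psi(t)/t$ is nonincreasing, and $\int_0^t\psi(r)\,dr/r\le C\psi(t)$ for $t\le1$.

By \eqref{A1}, every measurable subset $E$ of a disc $D$ satisfies
\begin{equation}\label{subset}
\frac{\mu(E)}{\mu(D)}\ge\frac1K\frac{|E|}{|D|}.
\end{equation}
Hence $\mu$ is doubling, and $\delta$ is symmetric up to a constant factor. Taking $E=D\setminus\frac12D$ gives $\mu(\frac12D)\le(1-\frac3{4K})\mu(D)$. So boxes of all radii exist, and we may fix $\tau=\tau(K)\le\frac1{16}$ such that
\[
Q_{\tau r}(x)\subset\tfrac1{16}Q_r(x)\qquad\text{for all }x,r.
\]
We also use the reverse H\"older inequality \cite[Chapter V]{St}: there are $\epsilon,C>0$ depending only on $K$ such that, for all discs $D$,
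\begin{equation}\label{RH}
\Big(\fint_Dw^{1+\epsilon}dA\Big)^{1/(1+\epsilon)}\le C\fint_Dw\,dA.
\end{equation}

Let $\rho$ be the Euclidean radius of $D_r(z_x)$. The map $(s,z)\mapsto(s_x+rs,z_x+\rho z)$ pulls $r^{-2}g_w$ back to $g_{\tilde w}$, where $\tilde w$ has the same $A_1$ constant. It identifies $Q_r(x)$ with the \emph{normalized box} $Q=B_1\times\DD$, for which $\mu(\DD)=1$. We rescale solutions by the factor $r^{-2}$. In the normalized box $w\ge1/(\pi K)$, so a fixed smooth cutoff function $\chi$ satisfies $|\nabla\chi|+|\ddbar\chi|_{g_w}\le C$.

Let $H^1$ be the space of $v$ with $v,\nabla v\in L^2(V)$, and let $H^1_0$ be the closure of $C_c^\infty$ in it.

\begin{lemma}\label{sob}
There is $\nu=\nu(n)>2$ such that, in the normalized box and for $\frac12\le t\le1$,
\[
\Big\|v-\fint_{tQ}v\,dV\Big\|_{L^\nu(tQ)}\le C\|\nabla v\|_{L^2(tQ)}.
\]
For $v\in H^1_0(Q)$ we have $\|v\|_{L^\nu}\le C\|\nabla v\|_{L^2}$.
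\end{lemma}

\begin{proof}
Note that $|D''v|^2d\mu=|\nabla_zv|^2dA$. By \eqref{RH} and the planar Sobolev inequality, $(t\DD,\mu)$ satisfies the $L^b$--$L^2$ Sobolev--Poincar\'e inequality for every $b<\infty$. The ball $B_t$ satisfies it for some $b=b(n)>2$. The $L^2$ Poincar\'e inequality passes to the product, and for $H_0^1$ it follows from the $s$ variables alone. The two Sobolev inequalities and Minkowski's inequality bound $v$ in $L^2_sL^b_\mu$ and in $L^b_sL^2_\mu$ by its $H^1$ norm. H\"older's inequality then bounds $v$ in $L^\nu$, where $\frac1\nu=\frac14+\frac1{2b}$.
\end{proof}

Mollifying first in $s$ and then in $z$ shows that compactly supported elements of $H^1$ belong to $H^1_0$.

\subsection{One dimensional case}

Call $z$ \emph{good} if it is a Lebesgue point of $w$. Put
\[
\lambda(z,r)=\frac1r\int_{D_r(z)}\frac{d\mu(\zeta)}{|z-\zeta|},
\]
and write $\lambda(p,r)=\lambda(z_p,r)$. Clearly $r\lambda(z,r)$ increases with $r$. For $|z-z'|\le|z-\zeta|$, \eqref{subset} gives the first inequality in
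\begin{equation}\label{cauchy}
\frac{|z-z'|}{|z-\zeta|}\le\sqrt K\,\frac{\delta(z,z')}{\delta(z,\zeta)},\qquad\frac1{|z-\zeta|}\le\frac{\sqrt{\pi Kw(z)}}{\delta(z,\zeta)}.
\end{equation}
The second follows at good points by letting $z'\to z$. By the definition of $\delta$,
\begin{equation}\label{push}
\text{the image of $\mu$ under $\zeta\mapsto\delta(z,\zeta)$ is the measure }2r\,dr.
\end{equation}
In particular $\lambda(z,r)\le C\sqrt{w(z)}$.

Suppose now that $\mu(\DD)=1$ and $0<t<t'\le1$. Take $\chi\in C_c^\infty(t'\DD)$ equal to $1$ near $\overline{t\DD}$. If $v$ and $\Delta''v$ lie in $L^2(t'\DD)$, Green's formula gives
\begin{equation}\label{green}
v(z)=\int\big(G_0(z,\zeta)v(\zeta)+G_1(z,\zeta)\Delta''v(\zeta)\big)\,d\mu(\zeta),\qquad z\in t\DD.
\end{equation}
Here $G_1=\frac1{2\pi}\chi(\zeta)\log|z-\zeta|$, and $w(\zeta)G_0(z,\zeta)$ is a smooth function determined by $\chi$.

\begin{lemma}\label{kernel}
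Let $G$ be $G_0$ or $G_1$. For good points $z,z'\in t\DD$, with norms taken in $\zeta$,
\begin{gather}
\|G(z,\cdot)\|_2\le C,\qquad|\partial_zG(z,\zeta)|\le\frac{C\sqrt{w(z)}}{\delta(z,\zeta)},\qquad\|\partial_zG(z,\cdot)\|_1\le C\lambda(z,1),\label{k1}\\
\|G(z,\cdot)-G(z',\cdot)\|_1\le C\delta(z,z'),\label{k2}\\
\|\partial_zG(z,\cdot)-\partial_zG(z',\cdot)\|_1\le C\big(\sqrt{w(z)}+\sqrt{w(z')}\big)\,\ell(\delta(z,z')).\label{k3}
\end{gather}
Consequently, for $(a,b)=(2,4)$ and $(a,b)=(4,\infty)$,
\begin{equation}\label{young}
\|D''v\|_{L^b(t\DD)}\le C\big(\|v\|_{L^a(t'\DD)}+\|\Delta''v\|_{L^a(t'\DD)}\big).
\end{equation}
\end{lemma}

\begin{proof}
The disc $D_1(z)$ has Euclidean radius between $1-t$ and $2$. Hence $\lambda(z,1)\ge\frac12$ and $\int_\DD|z-\zeta|^{-1}d\mu\le C\lambda(z,1)$. On $\DD$ we also have $w\ge c$ and $c|z-z'|\le\delta(z,z')\le C$. This proves all the bounds for $G_0$.

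By \eqref{RH},
\begin{equation}\label{log}
\int_{D(z,\rho)}\log^2\frac{|z-\zeta|}\rho\,d\mu(\zeta)\le C\mu(D(z,\rho)).
\end{equation}
Together with \eqref{cauchy} this gives \eqref{k1} for $G_1$. Put $\rho=|z-z'|$ and $\delta=\delta(z,z')$. The region $|z-\zeta|<2\rho$ lies in $D(z,3\rho)$ and in $D(z',3\rho)$, and these discs have measure at most $C\delta^2$. By \eqref{log} the region contributes at most $C\delta^2$ to \eqref{k2}. By \eqref{cauchy} and \eqref{push} it contributes at most $C(\sqrt{w(z)}+\sqrt{w(z')})\delta$ to \eqref{k3}. In the rest of $\DD$ we have $\delta\le r:=\delta(z,\zeta)\le C$, and the two integrands are at most
\[
\frac{C\rho}{|z-\zeta|}\le\frac{C\delta}r\qquad\text{and}\qquad\frac{C\rho}{|z-\zeta|^2}\le\frac{C\sqrt{w(z)}\,\delta}{r^2}.
\]
Integrating against $2r\,dr$ gives \eqref{k2} and \eqref{k3}.

By \eqref{push}, the kernel $1/\delta$ is bounded in $L^{4/3}(\DD)$ in each variable, uniformly in the other. Young's inequality for integral operators gives \eqref{young}.
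\end{proof}

\subsection{Harmonic functions of the frozen operator}\label{frozen}

Since $g$ is Hermitian, the pure second derivatives in $z$ enter $\Delta_g$ only through the term $a\Delta''$, where $a=\frac14wg^{n\bar n}$ lies between two positive constants. After division by $a$, the equation becomes
\begin{equation}\label{L}
Lu:=\Delta''u+\sum_{i=1}^{2n-2}A_i\cdot\nabla D_iu=F,\qquad F=f/a.
\end{equation}
The vectors $A_i\in\R^{2n}$ are bounded and have modulus of continuity $C\omega_g$ in $s$. They satisfy $|\xi''|^2+\sum(A_i\cdot\xi)\xi_i\ge c|\xi|^2$ for $\xi=(\xi',\xi'')\in\R^{2n-2}\times\R^2$. Also $\osc(F;x,r)\le C\omega(r)$. We abbreviate the sum in \eqref{L} to $A\nabla D'u$.

Fix $s_0$, and let $L_0$ be the operator with coefficients $A^0(z)=A(s_0,z)$. These commute with $D'$, so $L_0$ has divergence form. We say that $L_0v=F$ weakly if, for all test functions $\eta$,
\[
\mathcal B(v,\eta):=\int\Big(D''v\cdot D''\eta+\sum_i(A_i^0\cdot\nabla v)D_i\eta\Big)dV=-\int F\eta\,dV.
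\]
The integrand is bounded and coercive pointwise. By the Lax--Milgram theorem and Lemma \ref{sob}, the equation $L_0\phi=F$ has a solution $\phi\in H_0^1(Q)$ in the normalized box, with
\begin{equation}\label{LM}
\|\phi\|_2+\|\nabla\phi\|_2\le C\|F\|_{\nu'}\le C\|F\|_2,\qquad\nu'=\frac\nu{\nu-1}<2.
\end{equation}

\begin{lemma}\label{energy}
Let $\phi\in H^1_{loc}(Q)$ satisfy $L_0\phi=F+F_0(z)$ weakly, where $F,F_0\in L^2_{loc}$. Then $\nabla D'\phi$ and $\Delta''\phi$ lie in $L^2_{loc}$, and for $\chi\in C_c^\infty(Q)$,
\begin{equation}\label{cacc}
\int\chi^2|\nabla D'\phi|^2dV\le C\int\big(|\nabla\chi|^2|D'\phi|^2+\chi^2F^2\big)dV.
\end{equation}
If $F=0$, then $L_0D'\phi=0$ weakly.
\end{lemma}

\begin{proof}
Mollification in $s$ commutes with $L_0$. After mollifying, $v=D_i\phi$ satisfies $\mathcal B(v,\eta)=\int FD_i\eta\,dV$. Take $\eta=\chi^2v$ and pass to the limit. The statement about $\Delta''\phi$ then follows from the equation.
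\end{proof}

\begin{prop}\label{harm}
Let $h\in H^1_{loc}(Q_r(x))$ satisfy $L_0h=F_0(z)$ weakly, where $F_0\in L^2$. Suppose that $\|D'h\|_{x,r}\le Nr$. Then for $p,q\in\frac12Q_r(x)$ outside a null set, and $d=d(p,q)$,
\begin{gather*}
|\nabla D'h(p)|+r|\nabla D'D'h(p)|\le CN,\qquad|\partial_zD'h(p)|\le CN\lambda(p,r),\\
|D'D'h(p)-D'D'h(q)|\le CN\min\{1,d/r\},\\
|\partial_zD'h(p)-\partial_zD'h(q)|\le CN\big(\sqrt{w(p)}+\sqrt{w(q)}\big)\,\ell(d/r).
\end{gather*}
\end{prop}

\begin{proof}
The statement is scale invariant, so we take the normalized box and $N=1$. Let $v$ stand for any $s$-derivative of $h$ of order at least one. Repeated use of Lemma \ref{energy} bounds every $v$ and $\nabla v$ in $L^2(tQ)$, for every $t<1$, and gives
\begin{equation}\label{slice}
\Delta''v=-A^0\nabla D'v.
\end{equation}
By the Sobolev embedding in $s$, the functions $v$ and $\Delta''v$ are bounded in $L^2(t\DD)$ on every slice $\{s\}\times t\DD$ with $|s|<t$.

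We now improve these bounds for all $v$ at once, shrinking $t$ slightly at each step. By \eqref{green} and \eqref{k1}, every $v$ is bounded. By \eqref{young}, every $D''v$ is bounded in $L^4$ on slices, and by \eqref{slice} so is every $\Delta''v$. A second use of \eqref{young} and \eqref{slice} bounds every $D''v$ and $\Delta''v$ in $L^\infty$. This proves the first estimate.

The second estimate follows from \eqref{green} and \eqref{k1}. For the last two, go from $p$ to $(s_q,z_p)$ using the first estimate, and then to $q$ using \eqref{k2} and \eqref{k3}.
\end{proof}

\subsection{Bounds for the second derivatives}

\begin{prop}\label{bound}
Let $Q$ be the normalized box. Suppose that $u,F\in L^2(Q)$, that $\nabla u,\nabla D'u,\Delta''u\in L^2_{loc}$, and that $Lu=F$. Suppose that $\osc(F;x,r)\le\sigma(r)$ for all $Q_r(x)\subset Q$, where $\sigma$ is a Dini modulus. Then almost everywhere in $\frac12Q$,
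\[
|\nabla D'u|\le CM',\qquad M'=\|u\|_2+\|F\|_2+\int_0^1\frac{\sigma(r)}r\,dr.
\]
The constant depends only on $n,K,\Lambda,\omega_g$.
\end{prop}

\begin{proof}
Fix $x\in\frac12Q$ and freeze the coefficients at $s_0=s_x$, so that
\[
L_0u=F+(A^0-A)\nabla D'u.
\]
Choose $r_0\le\frac12$, independent of $x$, such that $Q_{r_0/\tau}(x)\subset\frac34Q$ and $\omega_g(r_0/\tau)$ is small. Let $\chi$ be a cutoff function in this box that equals $1$ on $Q_{r_0}(x)$. Apply \eqref{cacc} with $\chi^2$ in place of $\chi$, and absorb the term containing $A^0-A$. This gives
\[
\int\chi^4|\nabla D'u|^2dV\le C\int(\chi^2|D'u|^2+F^2)\,dV.
\]
Integration by parts in $s$ gives $\int\chi^2|D'u|^2\le C\int(\chi^2|u||\Delta'u|+u^2)$. Hence
\[
\|D'u\|_{x,r_0}+\|\nabla D'u\|_{x,r_0}\le CM'.
\]

Put $r_k=\tau^kr_0$ and $m_k=\|\nabla D'u\|_{x,r_k}$. Let $\bar F_k(z)$ be the average of $F$ over $B_{r_k}(s_x)$, and let $\phi_k\in H_0^1(Q_{r_k}(x))$ solve
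\[
L_0\phi_k=F-\bar F_k+(A^0-A)\nabla D'u.
\]
By \eqref{LM} and Lemma \ref{energy},
\begin{equation}\label{phi}
r_k^{-2}\|\phi_k\|_{x,r_k}+r_k^{-1}\|\nabla\phi_k\|_{x,r_k}+\|\nabla D'\phi_k\|_{x,r_{k+1}}\le C\epsilon_k,\qquad\epsilon_k=\sigma(r_k)+\omega_g(r_k)m_k.
\end{equation}
Put $h_0=u-\phi_0$ and $h_k=\phi_{k-1}-\phi_k$ for $k\ge1$. Then
\begin{equation}\label{dec}
u=h_0+\dots+h_k+\phi_k\qquad\text{in }Q_{r_k}(x),
\end{equation}
and $L_0h_k$ depends only on $z$. So Proposition \ref{harm} applies to $h_k$ in $Q_{r_k}(x)$, with $N_0=CM'$ and $N_k=C(\epsilon_{k-1}+\epsilon_k)$. It follows that
\[
m_{k+1}\le C\epsilon_k+C\sum_{j\le k}N_j\le CM'+C\sum_{j\le k}\omega_g(r_j)m_j.
\]
Since $\sum\omega_g(r_j)\le C$, the discrete Gronwall inequality gives $m_k\le CM'$ for all $k$. If $z_x$ is good, the boxes $Q_r(x)$ have bounded eccentricity as $r\to0$. The Lebesgue differentiation theorem therefore finishes the proof.
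\end{proof}

Applying the proposition to \eqref{L}, and using the equation to bound $\Delta''u$, we obtain \eqref{sup}.

\subsection{Tangential and transversal estimates}\label{moduli}

We now complete the proof of Theorem \ref{thm1}. We also prove that, for almost every $p\in\frac12Q$,
\begin{equation}\label{refined}
|\partial_zD'u(p)|\le C\Big(M\lambda(p,1)+\int_0^1\lambda(p,r)\frac{\omega(r)}r\,dr\Big).
\end{equation}

We use \eqref{dec}. Since $m_k\le CM$, we have $\epsilon_k\le C\omega(r_k)$. Hence $N_0\le CM$ and $N_k\le C\omega(r_{k-1})$ for $k\ge1$.

First we estimate the remainder $\phi_l$. The sum $u_l=h_0+\dots+h_l$ satisfies $|\nabla D'u_l|+r_l|\nabla D'D'u_l|\le CM$ in $Q_{r_{l+1}}(x)$, by Proposition \ref{harm}. In this box
\[
L\phi_l=F^*:=F-\bar F_l+(A^0-A)\nabla D'u_l.
\]
Thus $\|F^*\|_{x,r_{l+1}}\le C\omega(r_l)$, and for $Q_r(y)\subset Q_{r_{l+1}}(x)$,
\[
\osc(F^*;y,r)\le C\omega(r)+C\omega(r_l)\,r/r_l.
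\]
Rescale $Q_{r_{l+1}}(x)$ to the normalized box, which does not increase $\omega_g$. Proposition \ref{bound} and \eqref{phi} give
\begin{equation}\label{rem}
|\nabla D'\phi_l|\le C\int_0^{2r_l}\frac{\omega(r)}r\,dr\qquad\text{a.e. in }Q_{r_{l+2}}(x).
\end{equation}

Let $x$ run through a countable dense subset of $\frac12Q$, and discard all the resulting null sets. Let $p\ne q$ be two remaining points. If $2d\ge r_2$, then \eqref{tan} and \eqref{mix} follow from \eqref{sup}. Otherwise choose $l$ with $r_{l+3}\le2d<r_{l+2}$, and choose $x$ so close to $p$ that $p,q\in Q_{r_{l+2}}(x)$. By \eqref{dec}, Proposition \ref{harm} and \eqref{rem}, the left sides of \eqref{tan} and \eqref{mix} are at most
\[
C\sum_{k=0}^lN_k\,\psi(d/r_k)+C\int_0^{2r_l}\frac{\omega(r)}r\,dr,
\]
with $\psi(t)=\min\{1,t\}$ and $\psi=\ell$ respectively. The term $k=0$ is at most $CM\psi(d)$. The term $k\ge1$ is at most a constant times the part of the integral in \eqref{profile} over $[r_{k-1},2r_{k-1}]$, and these intervals are disjoint. Finally $\psi(d/r)\ge c$ for $r\le2r_l$. This proves Theorem \ref{thm1}.

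For \eqref{refined}, take any $l$, and choose $x$ with $p\in Q_{r_{l+2}}(x)$. Then
\[
|\partial_zD'u(p)|\le C\sum_{k=0}^lN_k\lambda(p,r_k)+C\sqrt{w(p)}\int_0^{2r_l}\frac{\omega(r)}r\,dr.
\]
Since $r\lambda(p,r)$ increases, the sum is bounded by the right side of \eqref{refined}. Now let $l\to\infty$. \qed

\begin{remark}\label{local}
Let $t<t'\le1$. With a smaller $r_0$, the same proof gives the conclusions in $tQ$ from the hypotheses in $t'Q$. Moreover, when $2d<r_2$, the proofs of \eqref{tan}, \eqref{mix} and \eqref{refined} at the points $p,q$ use \eqref{mean} only for boxes $Q_r(y)$ with $|s_y-s_p|\le C\max\{r,d\}$.
\end{remark}

\subsection{The case of cone metrics}\label{cones}

We prove Corollary \ref{cor}. Here $\sqrt w=\beta\varrho^{-\kappa}$ with $0<\kappa<1$. For real $v$,
\[
\Big(D_{2n-1}-\frac{\sqrt{-1}}\beta D_{2n}\Big)v=\frac2\beta\,\mathbf e\,\partial_zv,\qquad\mathbf e=\varrho^\kappa e^{\sqrt{-1}\theta}.
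\]
We claim that
\begin{equation}\label{lam}
\varrho_q^\kappa\,\lambda(q,r)\le C\min\{1,\varrho_q/r\}^\kappa.
\end{equation}
For $r\le\varrho_q$ this is the bound $\lambda\le C\sqrt w$. For $r\ge\varrho_q$, the disc $D_r(z_q)$ has Euclidean radius $\rho\le Cr^{1/\beta}$. Since $\beta>\frac12$, rearrangement gives
\[
r\lambda(q,r)\le\int_{D(0,\rho)}|\zeta|^{2\beta-3}dA=C\rho^{2\beta-1}\le Cr^{1-\kappa},
\]
which proves the claim.

Let $W=\partial_zD'u$. Since $d$ is symmetric up to a constant, we may assume that $|\mathbf e(p)|\le|\mathbf e(q)|$. Then
\[
|\mathbf eW(p)-\mathbf eW(q)|\le|\mathbf e(p)|\,|W(p)-W(q)|+|\mathbf e(p)-\mathbf e(q)|\,|W(q)|.
\]
The first term is controlled by \eqref{mix}, because $\ell(t)\le C\min\{1,t\}^\kappa$. For the second we have $|\mathbf e(p)-\mathbf e(q)|\le C\varrho_q^\kappa\min\{1,d/\varrho_q\}$. We then use \eqref{refined}, \eqref{lam} and
\[
\min\{1,d/\varrho_q\}\,\min\{1,\varrho_q/r\}^\kappa\le\min\{1,d/r\}^\kappa.
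\]
This gives \eqref{cone}. \qed

\begin{remark}\label{recover}
In \cite{GS1}, $u$ is bounded and solves $\Delta_{g_\beta}u=f$ classically off $\{z=0\}$. Such a function is a solution in our sense. Indeed, there are logarithmic cutoffs in $z$ that vanish near $0$, tend to $1$, and have energy tending to zero. Caccioppoli's inequality with these cutoffs shows that $u$ is a weak solution in $H^1_{loc}$, and Lemma \ref{energy} applies.

If $\omega$ is the full modulus of continuity of $f$, testing the equation against a fixed bump function gives $\sup|f|\le C(\sup|u|+\omega(1))$. So $M\le C(\sup|u|+\int_0^1\omega(r)\,dr/r)$, and $M$ may be replaced by $\sup|u|$ in \eqref{profile}. Covering the half ball by boxes of a fixed small radius, we recover Theorem 1.1 of \cite{GS1}.
\end{remark}

\subsection{Proof of Theorem \ref{thm2} and sharpness}\label{necessity}

(1) If $w\in A_1$, the estimate is \eqref{sup} after rescaling. Conversely, let $D=D(z_0,\rho)$ and $r^2=\mu(D)$. Apply the estimate to $u=s_1\re(z-z_0)$ in $B_r(0)\times D$. It gives $w^{-1/2}\le C\rho/r$ in $\frac12D$. Hence $\mu(\frac12D)\le r^2\le C\rho^2\operatorname{ess\,inf}_{\frac12D}w$.

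(2) Let $D=D(z_0,\rho)\subset\frac12D_0$ and $r^2=\mu(D)\le1$. Put $D^\pm=D\pm4\rho$ and
\[
F=r^2\Big(\frac{1_{D^-}}{\mu(D^-)}-\frac{1_{D^+}}{\mu(D^+)}\Big),\qquad v(z)=\frac1{2\pi}\int\log\frac{|z-\zeta|}\rho\,F(\zeta)\,d\mu(\zeta).
\]
Then $\Delta''v=F$, and $|F|\le C$ by doubling. We also have $|v|\le Cr^2$. For $|z-z_0|\ge10\rho$ this holds because $\int F\,d\mu=0$. For the other $z$ it holds because a doubling measure on $\C$ satisfies $\mu(tD')\le Ct^\epsilon\mu(D')$ for all discs $D'$ and $t\le1$. In $D$ both discs contribute to $\re\partial_zv$ with the same sign, so $\re\partial_zv\ge cr^2/\rho$ there.

The function $u=v(z)\sin(s_1/r)$ is a solution with $|u|+|f|\le C$ and $[f]_{\alpha,Q}\le Cr^{-\alpha}$. On the other hand, for almost every $z\in D$,
\[
[D''D'u]_{\alpha,\frac12Q}\ge c\,r^{-\alpha}\frac r{\rho\sqrt{w(z)}}.
\]
Hence $r^2\le C\rho^2w$ almost everywhere in $D$. \qed

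\medskip

The logarithms in \eqref{mix} are needed even for a weight between two positive constants.

\begin{prop}\label{sharp}
Let $w=1+\frac12\cos2\theta$, $p=0$, $t_l=4^{-l}$ and $q_l=(0,t_l)$. There is a solution of $\Delta_{g_w}H=0$ with $\partial_zD_1H(q_l)-\partial_zD_1H(p)=\frac34\ell(t_l)$. For every concave Dini modulus $\omega$ there is a solution of $\Delta_{g_w}u=f$ with $\omega_f\le C\omega$ and
\[
|\partial_zD_1u(q_l)-\partial_zD_1u(p)|\ge c\,t_l\int_{t_l}^1\frac{\omega(r)}{r^2}\log\frac{er}{t_l}\,dr\qquad(l\ge1).
\]
In both cases the mixed derivative is continuous.
\end{prop}

\begin{proof}
Put $v=-\frac32|z|^2+\frac34\re(z^2)\big(\frac72-\log|z|\big)$. Then $\Delta_zv=-6w$, and $\partial_zv(t)=\frac34\ell(t)$ for real $t\in[0,1]$. So $H=s_1^3+s_1v$ has the first property.

Let $\chi$ be a cutoff function in the Euclidean unit ball that equals $1$ on the half ball, and put $u(x)=\sum_{k\ge0}\omega(t_k)t_k^2(\chi H)(x/t_k)$. The weight is dilation invariant, so the $k$-th term of $f$ is supported in $\{t_k/2\le|x|\le t_k\}$. These sets are disjoint. The modulus of that term in $s$ is at most $C\omega(t_k)\min\{1,r/t_k\}\le C\omega(r)$. Finally $\partial_zD_1u(p)=0$, while $\partial_zD_1u(q_l)=\frac34\sum_{k<l}\omega(t_k)\ell(t_l/t_k)$.
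\end{proof}

\section{Schauder estimates on products}

In this section we prove Theorem \ref{thm3}. Put $\nabla_j=w_j^{-1/2}\nabla_{z_j}$, $\Delta_j=w_j^{-1}\Delta_{z_j}$ and $\Delta=\sum\Delta_j=4\Delta_g$. A box of radius $r$ is now a product of $n$ discs of measure $r^2$, and $V$ is the product measure. Boxes rescale to $Q=\DD^n$ as before. Write
\[
T=(\Delta_1,\nabla_1\nabla_2,\dots,\nabla_1\nabla_n).
\]

\subsection{Harmonic functions}

\begin{lemma}\label{prodL2}
Let $\phi\in H^1_{loc}(Q)\cap L^2(Q)$ satisfy $\Delta\phi=F\in L^2(Q)$ weakly. For $j\ne k$ and $t<1$,
\[
\|\Delta_j\phi\|_{L^2(tQ)}+\|\nabla_j\nabla_k\phi\|_{L^2(tQ)}\le C_t(\|\phi\|_2+\|F\|_2).
\]
If $F=0$, then $\Delta_j\phi$ lies in $H^1_{loc}$ and is harmonic.
\end{lemma}

\begin{proof}
By \eqref{RH}, $W_0^{1,2}(\DD)$ embeds compactly in $L^2(\mu_j)$. So the products of the Dirichlet eigenfunctions of the $\Delta_j$ form an orthogonal basis of $L^2(Q)$ and of $H^1_0(Q)$. Let $\mathcal D=\{a\in H^1_0(Q):\Delta a\in L^2\}$. For $a,b\in\mathcal D$, expansion in this basis gives
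\[
\sum_j\|\Delta_ja\|_2^2+\sum_{j\ne k}\|\nabla_j\nabla_ka\|_2^2=\|\Delta a\|_2^2,\qquad\langle\Delta_ja,\Delta b\rangle=\langle\Delta a,\Delta_jb\rangle.
\]
The estimate follows from the first identity, with $a=\chi\phi$ for a cutoff $\chi$, and from Caccioppoli's inequality.

Let $F=0$ and $H=\Delta_j(\chi\phi)$. Take a cutoff $\eta$ supported in the interior of $\{\chi=1\}$. By the second identity, $\langle H,\Delta(\eta b)\rangle=0$ for all $b\in\mathcal D$. Hence $|\langle\eta H,\Delta b\rangle|\le C\|H\|_2\|\nabla b\|_2$. Expansion in the basis shows that $\eta H\in H_0^1$. So $H$ is a weak solution in the interior of $\{\chi=1\}$.
\end{proof}

\begin{prop}\label{prodharm}
Let $h$ be harmonic in $Q$, with $\|h\|_2\le1$. Let $W$ be $h_{1\bar k}$ or $h_{1k}$, where $k\ge2$. For $p,q\in\frac12Q$ outside a null set,
\begin{gather*}
|Th(p)|\le C,\qquad|W(p)|\le C\lambda_1(p,1)\lambda_k(p,1),\qquad|\Delta_1h(p)-\Delta_1h(q)|\le Cd,\\
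|W(p)-W(q)|\le C\big(\sqrt{w_1w_k}(p)+\sqrt{w_1w_k}(q)\big)\,\ell(d).
\end{gather*}
\end{prop}

\begin{proof}
By Lemma \ref{prodL2}, every $\Delta^\alpha h=\Delta_1^{\alpha_1}\cdots\Delta_n^{\alpha_n}h$ is harmonic and bounded in $L^2(tQ)$. Applying \eqref{green} in each variable, with the kernels of the corresponding weight, gives
\[
h(z)=\sum_{\alpha\in\{0,1\}^n}\int\prod_jG^j_{\alpha_j}(z_j,\zeta_j)\,\Delta^\alpha h(\zeta)\,dV(\zeta).
\]
The same formula holds for each $\Delta^\alpha h$ in place of $h$. By the $L^2$ bound in \eqref{k1}, all these functions are bounded in $tQ$. We can therefore differentiate the formula and use the $L^1$ bounds of Lemma \ref{kernel} in each factor, changing one coordinate at a time.

This gives the stated estimates, except for one additional term in the last. That term is $C\sqrt{w_1(q)w_k(p)}\,\ell(d)$ or $C\sqrt{w_1(p)w_k(q)}\,\ell(d)$, according to whether $z_1$ or $z_k$ is changed first. The smaller of the two is at most their geometric mean, which is bounded as required.
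\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Fix $x\in\frac12Q$, and put $r_i=\tau^ir_0$ with $r_0$ small. Let $f_0=f(x_1,z_2,\dots,z_n)$, so that $|f-f_0|\le\omega(r)$ in $Q_r(x)$. Let $u_*(z_2,\dots,z_n)$ solve $\Delta_gu_*=f_0$ in $\DD^{n-1}$ with zero boundary values. Note that $Tu_*=0$. Let $\phi_i\in H^1_0(Q_{r_i}(x))$ solve $\Delta_g\phi_i=f-f_0$. The energy inequality and Lemma \ref{prodL2} give
\[
r_i^{-2}\|\phi_i\|_{x,r_i}+\|T\phi_i\|_{x,r_{i+1}}\le C\omega(r_i).
\]
The functions $h_0=u-u_*-\phi_0$ and $h_i=\phi_{i-1}-\phi_i$ are harmonic in $Q_{r_0}(x)$ and $Q_{r_i}(x)$. They satisfy $\|h_0\|_{x,r_0}\le CM$ and $\|h_i\|_{x,r_i}\le Cr_i^2\omega(r_{i-1})$, and
\[
Tu=Th_0+\dots+Th_l+T\phi_l\qquad\text{in }Q_{r_l}(x).
\]
By Proposition \ref{prodharm}, $\|Tu\|_{x,r_{l+1}}\le CM$ for all $l$. Hence $|Tu|\le CM$ almost everywhere.

This bound uses only the $L^2$ norm of $u$, so it applies to $\phi_l$ in $Q_{r_l}(x)$. It gives \eqref{rem} with $T$ in place of $\nabla D'$. We now choose $l$ and $x$ as in subsection \ref{moduli}, and sum the rescaled estimates of Proposition \ref{prodharm}. The resulting sums are those estimated there, and the theorem follows. \qed

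\begin{remark}
The proof applies equally to $u_{1k}$ for $k\ge2$. It also gives \eqref{refined} for $u_{1k}$ and $u_{1\bar k}$, with $\lambda_1\lambda_k$ in place of $\lambda$. Suppose that $w_1,w_k$ are cone weights with $\beta_1,\beta_k\in(1/2,1)$, and let $\mathbf e$ be $\mathbf e_1\mathbf e_k$ or $\mathbf e_1\overline{\mathbf e}_k$. If $|\mathbf e(p)|\le|\mathbf e(q)|$, then
\[
|\mathbf e(p)-\mathbf e(q)|\le C|\mathbf e(q)|\sum_{j\in\{1,k\}}\min\{1,d/\varrho_j(q)\}.
\]
So the argument of subsection \ref{cones} gives \eqref{cone} for the mixed polar derivatives in $z_1$ and $z_k$, with $\kappa=\min\{\kappa_1,\kappa_k\}$. This is the estimate of \cite{GS2} for two conical directions, now with $f$ Dini continuous in only one of them.
\end{remark}

\section{Schauder estimates for the complex Monge--Amp\`ere equation}

In this section we prove Theorem \ref{thm4}. We find a scale at which $g=\ddbar u$ is almost independent of $s$, and then linearize the equation at the average of $g$ over $s$.

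\subsection{Notations}

The coefficients of $g$ are locally integrable functions, and all norms of forms are taken with respect to $g_w$. Both $\Delta'u$ and $\Delta''u$ are bounded. By the Euclidean gradient estimate in $s$ and by \eqref{young}, $\nabla u$ is locally bounded. By Lemma \ref{energy}, $u$ is a solution of $\Delta_{g_w}u=\tr_{g_w}g$.

Suppose that $\phi_j$, $\nabla\phi_j$ and $\ddbar\phi_j$ are bounded, and that $\chi$ is compactly supported with $\chi$ and $\nabla\chi$ bounded. Then
\begin{equation}\label{parts}
\int\chi\bigwedge_{j=1}^n\ddbar\phi_j=-\int\sqrt{-1}\,\partial\chi\wedge\overline\partial\phi_1\wedge\bigwedge_{j=2}^n\ddbar\phi_j.
\end{equation}
To see this, mollify the $\phi_j$. Each monomial contains $\partial_z$ once and $\partial_{\bar z}$ once. These derivatives fall either on one factor, which converges in $L^1(ds\,dA)$, or on two factors, which converge in $L^2(ds\,dA)$. The other factors converge boundedly almost everywhere.

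If $g_0,g_1$ both lie between $\Lambda^{-1}g_w$ and $\Lambda g_w$, then
\begin{equation}\label{concave}
\tr_{g_0}g_1=n+\log(g_1^n/g_0^n)+R(g_0,g_1),\qquad c|g_1-g_0|^2\le R\le C|g_1-g_0|^2.
\end{equation}
Indeed, $R=\sum(\lambda_j-1-\log\lambda_j)$, where the $\lambda_j$ are the relative eigenvalues.

Fix $t<1$, and take $r_0$ so small that $Q_{r_0}(x)\subset\frac{1+t}2Q$ for all $x\in tQ$. For such $x$ and for $r\le r_0$, put
\[
\Phi(r)=\osc(g;x,r),\qquad E(r)=r^{-1}\inf_P\|D'(u-P)\|_{x,r},
\]
where $P$ runs over the real polynomials of degree at most $2$ on $\R^{2n}$. Both quantities are scale invariant, and $\Phi\le C$. For $y\in\R^{2n-2}$ write $u_y=u(s+y,z)$ and $g_y=g(s+y,z)$.

\subsection{Decay estimates}

\begin{lemma}\label{MA1}
$\Phi(\tau r)\le C(E(r)+\omega(r))$.
\end{lemma}

\begin{proof}
Rescale $Q_r(x)$ to the normalized box, and let $P$ attain the infimum in $E(r)$. For $|y|\le\frac18$ put $\phi=(u-P)_y-(u-P)$ and $F=f_y-f$. Then $\|\phi\|_{L^2(\frac34Q)}\le CE(r)$ and $|F|\le\omega(r)$. Since $P_y-P$ is affine, $\eta:=g_y-g=\ddbar\phi$. We have
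\[
\eta\wedge\sum_{k=0}^{n-1}g^k\wedge g_y^{n-1-k}=(e^F-1)g^n.
\]
Multiply by $\chi^2\phi$, for a cutoff $\chi$, and use \eqref{parts}. This gives $\|\nabla\phi\|_{L^2(\frac58Q)}\le C(E(r)+\omega(r))$.

Next, $g_y^n-g^n-n\eta\wedge g^{n-1}=\eta^2\wedge\Theta$, where $\Theta$ is a polynomial of degree $n-2$ in $g$ and $g_y$. By \eqref{concave},
\[
-\eta^2\wedge\Theta=\big(R(g,g_y)+F+1-e^F\big)g^n\ge(c|\eta|^2-CF^2)\,g^n.
\]
Now let $\chi$ be a cutoff function in $\frac58Q$ that equals $1$ on $\frac12Q$. By \eqref{parts}, $|\int\chi^2\eta^2\wedge\Theta|\le C\int\chi|\nabla\phi||\eta|\,dV$. Hence $\|g_y-g\|_{L^2(\frac12Q)}\le C(E(r)+\omega(r))$. Averaging over $y$ proves the lemma.
\end{proof}

\begin{lemma}\label{MA2}
For $0<\theta\le\tau$, and with $C$ independent of $\theta$,
\[
E(\theta r)\le C\ell(\theta)E(r)+C_\theta\big(\Phi(r)^{2/\nu'}+\omega(r)\big).
\]
\end{lemma}

\begin{proof}
Rescale and choose $P$ as before. Let $\bar g(z)$ be the average of $g$ over $s$, and let $L_0$ be the operator \eqref{L} of $\bar g$. By \eqref{concave}, $L_0u=F_0(z)+F$, where $F_0$ is bounded and $|F|\le C(\omega(r)+|g-\bar g|^2)$. Let $\phi\in H_0^1(Q)$ solve $L_0\phi=F$. Since $g-\bar g$ is bounded, \eqref{LM} gives
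\[
\|\nabla\phi\|_2\le C\big(\omega(r)+\Phi(r)^{2/\nu'}\big).
\]
Proposition \ref{harm} applies to $h=u-P-\phi$, with $N=C(E(r)+\|\nabla\phi\|_2)$.

Choose $p\in Q_\theta(0)$, outside the null set, such that $w(p)$ is at most the Lebesgue mean of $w$ on $D_\theta(0)$. Then $w(p)\le Kw$ almost everywhere in $Q_\theta(0)$. Let $P'$ be a quadratic polynomial whose derivatives $D'D'P'$ and $\partial_zD'P'$ agree with those of $h$ at $p$. By Proposition \ref{harm}, $|\nabla D'(h-P')|\le CN\ell(\theta)$ in $Q_\theta(0)$. After adjusting the linear part of $P'$, Lemma \ref{sob} gives $\|D'(h-P')\|_{0,\theta}\le CN\theta\ell(\theta)$. Now use $P+P'$ in the definition of $E(\theta r)$.
\end{proof}

The next lemma uses concavity as in the Evans--Krylov theorem, with the scale selected as in Tian's third derivative estimate \cite{T}.

\begin{lemma}\label{MA3}
For all $\delta>0$ and $0<R_0\le r_0$ there is $r_*>0$, depending only on $\delta$, $R_0$, $t$ and the data, such that $\Phi(r)\le\delta$ for some $r\in[r_*,R_0]$.
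\end{lemma}

\begin{proof}
Let $N$ be a large integer. Choose $R_1\le\tau R_0$ with $\omega(R_1)\le\tau^{2N+2}$, and put $\epsilon=\tau^{N+1}R_1$. In $Q_{R_1}(x)$ define
\[
U=\epsilon^{-2}\fint_{|y|<\epsilon}(u_y-u)\,dy+\Lambda\epsilon^{-2}\omega(\epsilon)|s-s_x|^2.
\]
Since $\Delta'u$ is bounded, $|U|\le C$ with $C$ independent of $N$. By \eqref{concave},
\begin{equation}\label{subsol}
\Delta_gU\ge c\,\epsilon^{-2}\fint_{|y|<\epsilon}|g_y-g|^2dy.
\end{equation}
Let $S_j$ be the essential supremum of $U$ on $Q_{\tau^jR_1}(x)$. For some $j<N$ we have $S_j-S_{j+1}\le C/N$. Rescale this $j$-th box to the normalized box. Then \eqref{subsol} holds with a rescaled $\epsilon\le\tau^2$. The function $W=S_j-U$ satisfies
\[
0\le W\le C,\qquad\Delta_gW\le0,\qquad\operatorname*{ess\,inf}_{\frac12Q}W\le C/N.
\]

We claim that $\int_{\frac34Q}W\,dV\to0$ uniformly as $N\to\infty$. By \eqref{parts}, $\Delta_g$ has divergence form and is uniformly elliptic relative to $g_w$, so we can follow Moser \cite{Mo}. Suppose that $\{W\ge a\}\cap\frac34Q$ has measure at least $a>0$. For $b>0$, the function $H=\log^+\frac a{W+b}$ is a subsolution and vanishes on this set. Testing with $\chi^2/(W+b)$ gives $\|\nabla H\|_{L^2(\frac34Q)}\le C$. By Lemma \ref{sob}, $\|H\|_{L^2(\frac34Q)}\le C(a)$. Moser's iteration, which needs only Lemma \ref{sob} and Euclidean cutoffs, gives $H\le C(a)$ in $\frac12Q$. Letting $b\to0$, we get $W\ge c(a)>0$ in $\frac12Q$. This is impossible for large $N$, and the claim follows.

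Integrate \eqref{subsol} against $\chi g^n$, where $\chi$ is a cutoff function in $\frac34Q$ that equals $1$ on $\frac12Q$. Since $\int\chi\Delta_gU\,g^n=-\int W\Delta_g\chi\,g^n$ and $|\Delta_g\chi|\le C$,
\[
\fint_{|y|<\epsilon}\|g_y-g\|^2_{L^2(\frac12Q)}\,dy=o(1)\,\epsilon^2\qquad(N\to\infty).
\]
Choose an integer $k$ with $\frac18\le k\epsilon\le\frac14$. For $|y|<\epsilon$ we have $\|g_{ky}-g\|_{L^2(\frac14Q)}\le k\|g_y-g\|_{L^2(\frac12Q)}$. Hence $\fint_{|y|<1/8}\|g_y-g\|^2_{L^2(\frac14Q)}dy=o(1)$. So $\Phi(\tau^{j+1}R_1)\le\delta$ for large $N$, and we take $r_*=\tau^NR_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

Extend $\omega$ as a constant to $[1,\infty)$, and put
\[
\omega_*(r)=r^{3/4}\Big(1+\int_r^\infty\frac{\omega(a)}{a^{7/4}}\,da\Big),\qquad\Omega(r)=\int_0^r\frac{\omega_*(a)}a\,da.
\]
Then $\omega_*$ is a Dini modulus, $r^{-3/4}\omega_*(r)$ is nonincreasing, and $\omega\le\omega_*\le\Omega$.

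\medskip

\noindent{\it Step 1.} We show that $\Phi(r)\le C\omega_*(r)$. Since $E(r_0)\le C$ and $\Phi\le C$, iterating Lemma \ref{MA2} with a fixed small $\theta$ gives $E(r)\le C_0$ for all $r\le r_0$.

Now apply Lemma \ref{MA2} at the scale $\tau r$, together with Lemma \ref{MA1} and the bound $E(\tau r)\le CE(r)$. Since $2/\nu'>1$ and $\ell(\theta)=o(\theta^{3/4})$, there are $\vartheta\in(0,1)$ and $e_0>0$ such that
\begin{equation}\label{decay}
E(r)\le e_0\quad\Longrightarrow\quad E(\vartheta r)\le\vartheta^{3/4}E(r)+C\omega(r).
\end{equation}
In Lemma \ref{MA2}, choose $\theta$ with $C\ell(\theta)C_0\le e_0/2$. Then choose $\delta$ and $R_0$ such that $C_\theta(\delta^{2/\nu'}+\omega(R_0))\le e_0/2$, and such that $C\omega(R_0)\le(1-\vartheta^{3/4})e_0$ in \eqref{decay}. Lemmas \ref{MA3} and \ref{MA2} give a scale in $[\theta r_*,R_0]$ at which $E\le e_0$. From that scale on, \eqref{decay} can be iterated. This gives $E(r)\le C\omega_*(r)$ for all $r\le r_0$, and Lemma \ref{MA1} gives the claim.

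\medskip

\noindent{\it Step 2.} Apply Theorem \ref{thm1}, under the hypothesis \eqref{mean}, to the equation $\Delta_{g_w}u=\tr_{g_w}g$. By Step 1 and Remark \ref{local}, its conclusions hold in every $tQ$, with $\omega_*$ in place of $\omega$. In particular \eqref{sup} holds, and the right sides of \eqref{tan} and \eqref{mix} are at most $C\Omega(d)$. These estimates control all entries of $g$ except $g_{n\bar n}$, which is determined by the others and by $f$. Hence, outside a null set,
\begin{equation}\label{gmod}
|g(s,z)-g(s',z)|\le C\Omega(|s-s'|)\qquad\text{in }\tfrac34Q.
\end{equation}

\medskip

\noindent{\it Step 3.} It remains to replace $\omega_*$ by $\omega$. By \eqref{sup} we may assume that $d=d(p,q)$ is small. Let $\bar g(z)$ be the average of $g$ over a ball in $\R^{2n-2}$ that contains $s_p$ and has rational center and rational radius in $[d,2d]$. Only countably many $\bar g$ occur, so the exceptional set below is null.

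Consider the linear equation $\Delta_{\bar g}u=F:=\tr_{\bar g}g$, for which $\omega_{\bar g}=0$. The differential of $R(\bar g,\cdot)$ vanishes at $\bar g$, so \eqref{concave} gives
\[
\osc(F;y,r)\le\omega(r)+C\sup_{Q_r(y)}|g-\bar g|\,\osc(g;y,r).
\]
On the boxes of Remark \ref{local}, Step 1 and \eqref{gmod} bound this by a constant times
\[
\hat\omega(r)=\omega(r)+\Omega(\max\{r,d\})\,\omega_*(r).
\]
Thus \eqref{tan} and \eqref{mix}, and for cones \eqref{cone}, hold at $p,q$ with $M=1$ and with $\hat\omega$ in place of $\omega$. The second term of $\hat\omega$ contributes to \eqref{profile} at most
\begin{equation}\label{extra}
\Omega(d)^2+\int_d^1\psi(d/r)\,\Omega(r)^2\,\frac{dr}r.
\end{equation}
By Fubini's theorem, $\Omega(r)\le Cr^{3/4}+C\int_0^1\min\{1,r/a\}^{3/4}\omega(a)\,da/a$. The measure $\omega(a)\,da/a$ is finite, so the Cauchy--Schwarz inequality gives
\[
\Omega(r)^2\le Cr^{3/2}+C\int_0^1\min\{1,r/a\}^{3/2}\,\frac{\omega(a)}a\,da.
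\]
The properties of $\psi$ listed after \eqref{profile} imply that, for all $0<a\le1$,
\[
\min\{1,d/a\}^{3/2}+\int_d^1\psi(d/r)\min\{1,r/a\}^{3/2}\,\frac{dr}r\le C\psi(d/a).
\]
Hence \eqref{extra} is at most $C\psi(d)+C\int_0^1\psi(d/a)\,\omega(a)\,da/a$. This completes the proof. \qed

\end{document}
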